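\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[Simple eigenvalues of a tree]{The minimum number of simple eigenvalues of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every finite tree, the least number of simple eigenvalues of a real symmetric matrix whose graph is that tree. The answer is given by an explicit recursion on the branches. In particular, if the tree has $n\geq2$ vertices, all of degree at most three, and a longest path has $\delta$ vertices, then this number is $\max\{2,2\delta-n\}$.
\end{abstract}

\maketitle

\section{Introduction}

A chain of masses and springs has only simple natural frequencies, because its motion is governed by a Jacobi matrix \cite{GK}. Once the chain is allowed to branch, frequencies may coincide, and one would like to know how the shape of the system limits these coincidences. Thus, let $T$ be a tree with vertex set $V$ and $n\geq2$ vertices. We consider all real symmetric matrices with graph $T$, which means that an off-diagonal entry is non-zero precisely when it corresponds to an edge. The diagonal is unrestricted.

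Three extremal quantities are basic in the theory of these matrices; see the monograph \cite{JS}. The largest multiplicity of an eigenvalue is the path cover number of $T$ \cite{JL}. The least number of distinct eigenvalues is at least the number $\delta$ of vertices on a longest path \cite{LJ}, and it may be larger \cite{BF}. The third quantity is the least number $U(T)$ of simple eigenvalues. One has $U(T)\geq2$, since the extreme eigenvalues are simple, and the bound on distinct eigenvalues gives $U(T)\geq 2\delta-n$.

To express $U(T)$ in terms of the tree is an open problem in this theory. All multiplicity lists are known for generalized stars and double generalized stars \cite{JLS}. More generally, they are generated by a superposition principle for linear trees, whose vertices of degree at least three lie on one path \cite{JLW}, \cite{JW}. They can also be generated for trees with $\delta<7$ \cite{JMS}. Bounds for $U(T)$ and its values on particular families were obtained in \cite{JW}, \cite{DJ} for linear trees and in \cite{DIJ} for nonlinear ones. To the best of our knowledge, no formula for general trees has been found. One difficulty is that, on nonlinear trees, multiplicities can force algebraic relations between the eigenvalues \cite{BF}, \cite{FHL}.

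Our aim is to solve this problem for all trees. For a rooted tree $B$, whose root carries the rooted subtrees $B_1,\ldots,B_k$, we define
\begin{align}\label{eqPsi}
 \psi(B)&=2+\max\biggl\{\psi(B_1),\ldots,\psi(B_k),\ \sum_{i=1}^k g(B_i)\biggr\}, & g(B)&=\lceil\psi(B)/2\rceil,
\end{align}
so that $\psi(B)=2$ for a single vertex. Deleting an edge of $T$ leaves two trees $B$ and $B'$, rooted at the ends of this edge. Let $\Psi(T)$ be the maximum of $\psi(B)+\psi(B')$ over all edges and put $\Phi(T)=\Psi(T)-n$. We will prove that
\begin{align*}
 U(T)=\max\{2,\Phi(T)\}.
\end{align*}

The lower bound comes from counting the poles that the Weyl functions of different branches have in common. For the upper bound, we prescribe a pattern of such coincidences and realize it by adding weakly coupled vertices. The implicit function theorem has been used to switch on weak edges in \cite{JSW}, \cite{JLW}, \cite{JW}, and to append vertices in \cite{BBF}. We use it repeatedly, on smaller and smaller scales, and we let the eigenvalues move. The new multiple eigenvalues are created near the bottom of the spectrum, where strict monotonicity excludes unwanted coincidences.

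Section~\ref{s2} contains the lower bound and a reduction to trees with $\Phi(T)\geq1$. The patterns of coincidences are introduced in Section~\ref{s3}, and the perturbation arguments are collected in Section~\ref{s4}. In Section~\ref{s5} we state the main theorem and carry out the construction. The case $\Phi(T)=1$ requires one further device, which is provided in Section~\ref{s6}.

Two standard facts will be used throughout. The first is Cauchy interlacing. In particular, if deleting one vertex from a matrix leaves an eigenvalue of multiplicity $k$, then this eigenvalue had multiplicity at least $k-1$ before. The second is the Perron--Frobenius theorem: the least eigenvalue of a matrix whose graph is a tree is simple, and it is strictly smaller than that of every proper principal submatrix.

\section{Weyl functions of branches}\label{s2}

A {\em branch} at a vertex $v$ is a component of $T-v$, rooted at the neighbor of $v$. For distinct vertices $u$ and $v$, let $P$ be the path between them, and let $G_u$ and $G_v$ be the sums of $g(B)$ over those branches at $u$ and at $v$, respectively, which do not meet $P$. Unfolding the recursion~\eqref{eqPsi} shows that
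\begin{align}\label{eqPair}
 \Psi(T)=\max_{u\neq v}\,\bigl(2|P|+G_u+G_v\bigr),
\end{align}
where $|P|$ counts vertices. We also note that
\begin{align}\label{eqg}
 g(B)=1+\max\biggl\{g(B_1),\ldots,g(B_k),\ \Bigl\lceil\frac12\sum_{i=1}^k g(B_i)\Bigr\rceil\biggr\}.
\end{align}

Let $A$ be a matrix with graph $T$ and write $A[X]$ for its principal submatrix on $X$. The Weyl function $m_B(z)$ of a rooted subtree $B$ with root $w$ is the $(w,w)$ entry of $(z-A[B])^{-1}$. Its poles are real and simple, with positive residues. If $w_i$ denotes the root of $B_i$, then the Schur complement formula gives
\begin{align}\label{eqSchur}
 \frac{1}{m_B(z)}=z-A_{ww}-\sum_{i=1}^k A_{ww_i}^2\,m_{B_i}(z)=\frac{\det(z-A[B])}{\prod_{i}\det(z-A[B_i])}.
\end{align}
Let $\eta_B(\lambda)$ be the multiplicity of $\lambda$ in $A[B]$, reduced by one if $\lambda$ is a pole of $m_B$. We say that $\lambda$ is {\em hidden} in $B$ if $\eta_B(\lambda)>0$.

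\begin{lemma}\label{lemHidden}
At most $|B|-g(B)$ distinct numbers are hidden in $B$.
\end{lemma}

\begin{proof}
If $\lambda$ is a pole of exactly $j$ of the functions $m_{B_i}$, then~\eqref{eqSchur} gives
\begin{align*}
 \eta_B(\lambda)=\max\{j-1,0\}+\sum_i\eta_{B_i}(\lambda).
\end{align*}
Let $q(B)$ be $|B|$ minus the number of values hidden in $B$, and let $N$ be the number of poles shared by at least two of the $m_{B_i}$. Then $q(B)\geq1+\sum_i q(B_i)-N$. Since $m_{B_i}$ has at most $q(B_i)$ poles, we have $2N\leq\sum_i q(B_i)$ and $N\leq\sum_{i\neq l}q(B_i)$ for every $l$. Hence $q(B)\geq g(B)$ follows from~\eqref{eqg} by induction.
\end{proof}

\begin{proposition}\label{propLower}
One has $U(T)\geq\Phi(T)$.
\end{proposition}

\begin{proof}
Fix $u\neq v$. The $(u,v)$ entry of $(z-A)^{-1}$ is a non-zero multiple of $\det(z-A[T-P])/\det(z-A)$. Its poles are simple, so it has at least $|P|$ of them. If such a pole $\lambda$ is a multiple eigenvalue of $A$, then it is an eigenvalue of $A[B]$ for some component $B$ of $T-P$.

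Suppose that $B$ is a branch at $u$. If $\lambda$ were a pole of $m_B$, then the $(u,u)$ entry of $(z-A)^{-1}$ would vanish at $\lambda$ by~\eqref{eqSchur}. All eigenvectors for $\lambda$ would then vanish at $u$, which is impossible as $\lambda$ is a pole of the $(u,v)$ entry. Thus $\lambda$ is hidden in $B$, and the same applies to branches at $v$. By Lemma~\ref{lemHidden}, at most $n-|P|-G_u-G_v$ of the poles are multiple eigenvalues. It remains to apply~\eqref{eqPair}.
\end{proof}

The sum in~\eqref{eqSchur} does not record which branch a pole came from. This is a familiar source of non-uniqueness for generalized stars \cite{JLS} and for star graphs of strings \cite{PRT}, \cite{Eck}. Here it allows us to pass to less branched trees.

\begin{lemma}\label{lemReduce}
Adding a leaf to $T$ increases $\Psi(T)$ by $0$, $1$ or $2$. If $\Phi(T)\leq0$, then there is a tree $T^*$ with $\Phi(T^*)\in\{1,2\}$ and $U(T)\leq U(T^*)$.
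\end{lemma}

\begin{proof}
By induction, adding a leaf to a rooted tree increases $\psi$ by $0$, $1$ or $2$. This settles the first claim for the old edges. The new edge, attached at $v$ say, contributes $4+\max\{\max_i\psi(B_i),\sum_i g(B_i)\}$, where the $B_i$ are the old branches at $v$. The old edge from $v$ to $B_l$ contributes at least $\psi(B_l)+2+\sum_{i\neq l}g(B_i)$. So the new edge contributes at most $\Psi(T)+2$.

A tree which is not a path has a vertex of degree at least three with two pendant paths, of $l\geq k\geq1$ vertices. Let $T'$ arise by changing these lengths to $l+1$ and $k-1$. The first claim gives $\Phi(T')\leq\Phi(T)+2$.

Given a matrix with graph $T'$, consider the two terms of the sum in~\eqref{eqSchur} which belong to these paths. The first has $l+1$ poles, one of which is not a pole of the second. Move the corresponding partial fraction to the second term. By the classical solution of the inverse problem for Jacobi matrices \cite{GK}, every sum of $j$ partial fractions with distinct real poles and positive residues is a positive multiple of the Weyl function of a path with $j$ vertices. We obtain a matrix with graph $T$. It has the same characteristic polynomial by~\eqref{eqSchur}, and so $U(T)\leq U(T')$.

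Repeating this operation turns $T$ into a path, for which $\Phi=n\geq2$. We take for $T^*$ the first tree in this sequence with $\Phi\geq1$.
\end{proof}

\section{The sharing schemes}\label{s3}

In a rooted tree, $T_x$ denotes the subtree formed by $x$ and its descendants. We call $x$ {\em branched} if some vertex of $T_x$ has at least two children.

A {\em grouping} of a rooted tree assigns to each vertex $w$ a finite list of non-empty sets of children of $w$, called its {\em groups}. Repetitions are allowed. A group is either a singleton or {\em proper}. We write $d(w)-1$ for the number of groups of $w$ and $D_w$ for the number of proper ones, and we require the following.
\begin{enumerate}
 \item Each child $x$ of $w$ belongs to exactly $d(x)$ groups of $w$.
 \item All singletons of $w$ consist of the same child, the {\em main child}. If the main child is branched, then it belongs to at least $\min\{2,D_w\}$ proper groups of $w$.
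\end{enumerate}
One may think of a group as a pole, shared by the Weyl functions of its members. The {\em spine} is the path which starts at the root and follows main children. The total number of proper groups in $B$ is denoted by $s(B)$. Note that $x$ is branched if and only if $s(T_x)>0$.

If children are to occur $d_1,\ldots,d_k\leq t$ times and $\sum_i d_i\geq2t$, then they can be arranged in $t$ proper groups. Indeed, list them consecutively with these repetitions and deal them out cyclically. There are exactly two members in each group if $\sum_i d_i=2t$.

\begin{lemma}\label{lemGrouping}
Every rooted tree $B$ has groupings with $s(B)=|B|-g(B)$ for which the value of $d$ at the root is $g(B)$ and $\lfloor\psi(B)/2\rfloor$, respectively.
\end{lemma}

\begin{proof}
We use induction, the case of a single vertex being clear. Put $g_i=g(B_i)$, with $g_1$ the largest, $G=\sum_i g_i$ and $N=g(B)-1$. In all cases we will create $G-N$ proper groups at the root, which gives the stated value of $s(B)$.

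First give each $B_i$ the grouping with $d=g_i$. If $g_1\geq G-g_1$, then $N=g_1$. We put the first child into all $N$ groups and at most one other child into each. Otherwise $N=\lceil G/2\rceil$. For even $G$ we form $N$ pairs. For odd $G$ we form a singleton from a child with odd $g_i$, and $N-1$ pairs. This child is a leaf or lies in at least two pairs, so (ii) holds.

It remains to use only $N-1$ groups when $\psi(B)=2N+1$. If $g_1=N$, then $\psi(B_1)=2N-1$ and $G-g_1\leq N-1$. We give $B_1$ the grouping with $d=N-1$, put the first child into all groups, and put at most one other child into each. If $g_1<N$, then $G=2N-1$, and we form $N-1$ proper groups.
\end{proof}

A {\em scheme} on $T$ consists of a root $c$, groupings of all subtrees $T_x$ at the children $x$ of $c$, two distinguished children $L$ and $R$, and an integer $r\geq1$. We refer to the children of $c$, and to their subtrees, as {\em legs}. The legs $L$ and $R$ are the {\em main legs} and the others are {\em side legs}. We require that
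\begin{align}\label{eqScheme}
 \max_{x\text{ side}}d(x)&\leq r\leq\sum_{x\text{ side}}d(x), & r&\leq\min\{d(L),d(R)\},
\end{align}
and that $D_w\leq r$ on the spines of the main legs. The root is given $r$ proper groups. Each contains $L$, $R$ and at least one side leg, to be specified later. The root also has $d(L)-r$ singletons $\{L\}$ and $d(R)-r$ singletons $\{R\}$. With $h=d(L)+d(R)-r$ the number of groups of $c$ and $s$ the number of proper groups in all legs, the {\em value} of the scheme is
\begin{align*}
 K=1+h-s.
\end{align*}

\begin{proposition}\label{propScheme}
If $T$ is not a path, then it has a scheme of value $\Phi(T)$.
\end{proposition}

\begin{proof}
Among the paths attaining the maximum in~\eqref{eqPair}, choose a longest one, $P=w_0\ldots w_\ell$. Let $G_i$ be the sum of $g(B)$ over the branches at $w_i$ which do not meet $P$. For $0<i<\ell$ put $\tau_i=G_i$. For $i\in\{0,\ell\}$ let $\tau_i$ be the largest value of $\lfloor\psi(B)/2\rfloor$ among these branches, or zero if there are none.

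We compare $P$ with other paths. Prolonging $P$ into a branch $B$ at $w_0$ shows that $\psi(B)<G_0$, and hence
\begin{align}\label{eqBalanced}
 2g(B)\leq G_0.
\end{align}
For $i>0$, the branch $B'$ at $w_i$ which contains $w_0$ satisfies $\psi(B')\geq2i+G_0$, so that $g(B')\geq i+\lceil G_0/2\rceil$. If $0<i<\ell$, then the path from $w_i$ to $w_\ell$ gives $G_i+g(B')\leq2i+G_0$. If $i=\ell$, then the paths from $w_\ell$ into a branch $B$ off $P$ give $\psi(B)-g(B)+g(B')\leq2\ell+G_0$. Altogether,
\begin{align*}
 t_0:=\max_{0\leq i\leq\ell}(\tau_i-i)\leq\lfloor G_0/2\rfloor.
\end{align*}
Define $t_\ell$ symmetrically and put $t_i=\tau_i$ for $0<i<\ell$. Let $r=\max_i\tau_i$, which is positive, and let $c=w_j$ be any vertex with $\tau_j=r$. Then $t_i\leq r=t_j$ for all $i$.

The branches off $P$ receive groupings from Lemma~\ref{lemGrouping}. We take $d=g(B)$ at interior vertices and $d=\min\{g(B),t_i\}$ at the ends, which is possible as $t_i\geq\tau_i$. At $w_0$ these numbers add up to at least $2t_0$. This is clear if no $g(B)$ exceeds $t_0$, and it follows from~\eqref{eqBalanced} otherwise. The same holds at $w_\ell$.

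If $j>0$, we form $t_0$ proper groups at $w_0$. For $0<i<j$ we form $t_0+i$ groups at $w_i$, all containing $w_{i-1}$, and we add one child off $P$ to $t_i\leq t_0+i$ of them. We proceed in the same way from the other end. Thus $D_{w_i}=t_i$ for $i\neq j$. If $c$ is an interior vertex, then the main legs are its neighbors on $P$. If $c$ is an end, then they are its neighbor on $P$ and a branch with $\lfloor\psi(B)/2\rfloor=r$, for which $d=r$. All requirements for a scheme hold, and in both cases
\begin{align*}
 K=\ell+1-\sum_{0<i<\ell}G_i-\sum_{B}\bigl(|B|-g(B)\bigr)=2|P|+G_0+G_\ell-n,
\end{align*}
where $B$ runs through the components of $T-P$.
\end{proof}

\section{Weakly coupled vertices}\label{s4}

Fix a scheme. We will construct matrices $A$ whose graph is the forest induced on a growing set $S$ of vertices with $c\in S$. From now on, $A[X]$ is the principal submatrix on $X\cap S$, and $e(X)$ is its least eigenvalue, or $\infty$ if $X\cap S$ is empty. As coordinates we use the diagonal entries and the squares of the off-diagonal entries, called {\em weights}.

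For a set $E$ of eigenvalues of $A[X]$, let $\theta_{X,E}$ be the sum, with multiplicities, of those eigenvalues of the perturbed submatrix which are close to $E$. It is given by a contour integral involving the characteristic polynomial. Hence it is analytic in the coordinates, also where weights vanish. A {\em state} consists of $S$, $A$ and finitely many linear equations between such functions, which hold at $A$ and have linearly independent differentials there. The elements of $E$ are said to be {\em marked} for $X$.

\begin{lemma}\label{lemIFT}
Add new vertices $y$ to a state, with diagonal entries $a_y$ and with weight zero on all new edges. Suppose that $a_y$ is not marked for any set containing $y$. Add new equations which hold at this matrix and whose differentials with respect to the $a_y$ are independent. Then this matrix extends to an analytic family of solutions of all equations, parametrized by the new weights near zero. For small positive weights one obtains a state.
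\end{lemma}

\begin{proof}
The old equations remain analytic, and at zero new weights they do not depend on the $a_y$. So the Jacobian with respect to the old coordinates and the $a_y$ is block triangular and has full rank. Now apply the implicit function theorem.
\end{proof}

New weights are always chosen so small that all strict inequalities obtained earlier persist. A perturbed eigenvalue keeps its name.

While adding vertices we cross out groups. The quantities $D_w$, $s$ and $h$ will refer to the remaining groups, and $\rho$ is the number of remaining proper groups of $c$. Likewise, $d(x)$ is the number of remaining groups of $x$, plus one if $x\notin S$. Our operations will preserve property (i) and the inequalities~\eqref{eqScheme} with $\rho$ in place of $r$. In particular, $S=V$ and $s=0$ once $h=0$.

A subtree $T_x$ is {\em finished} if it has no remaining proper group. Otherwise it has a unique highest vertex with a proper group, its {\em top}, which is reached from $x$ through singletons. We call $T_x$ {\em open} if its top belongs to $S$, and {\em dormant} if it does not.

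The basic operation is to {\em feed} a child $x$ of a vertex $v\in S$ at a {\em level} $\lambda<e(T_x)$, after a group containing $x$ has been crossed out. Here $\lambda$ is a simple eigenvalue of another branch at $v$, the {\em source}, and it is marked only for branches at $v$ other than $T_x$. We select a vertex $y\in T_x\setminus S$ in one of two ways.
\begin{itemize}
 \item {\em Directly.} Start at $x$. As long as the current vertex is in $S$, cross out one of its groups, a singleton whenever possible, and pass to a member of this group. The route ends at $y$.
 \item {\em Remotely}, if $T_x$ is dormant. Let $y$ be its top and cross out one singleton at each vertex of $T_x$ above $y$.
\end{itemize}
Then we add $y$ with $a_y=\lambda$ and with the equation $e(T_x)=\lambda$, using Lemma~\ref{lemIFT}.

After direct feeding, $e(T_x)$ is attained on a component adjacent to $v$. Moreover, suppose that a proper group $H$ was crossed out at a vertex $w$ of the route, and let $w'$ be the next vertex. The numbers $\mu=e(T_{w'})$ arising in this way are simple eigenvalues. By the Perron--Frobenius theorem they are larger than $\lambda$ and increase strictly along the route. They tend to $\lambda$ with the new weights, so they differ from all marked values and lie below $e(T_z)$ for the other members $z$ of $H$. We complete the operation by feeding these members directly at level $\mu$, with source $T_{w'}$. This is called a {\em cascade} at $w$, and $\mu$ is a {\em credit} of order $|H|-1$. Note that a cascade only occurs at a vertex which has no singleton left.

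We say that the level $\lambda$ is {\em safe} at $v$ if the following holds for both $M=V$ and $M=V-c$. The matrices $A[M]$ and $A[M-v]$ have the same number of eigenvalues in $(-\infty,\lambda]$, and every component of $(M-v)\cap S$ with eigenvalue $\lambda$ is a component of a source or of a branch already fed at this level.

\begin{lemma}\label{lemCredit}
A safe level remains safe after feeding. Each credit created in the process has multiplicity equal to its order, both in $A[V]$ and in $A[V-c]$.
\end{lemma}

\begin{proof}
We use induction on $|T_x|$. Let $k$ be the common number of eigenvalues in $(-\infty,\lambda]$. The equations keep the eigenvalues of $A[M-v]$ which equal $\lambda$ at this level. Hence $A[M-v]$ has $k+1$ eigenvalues in $(-\infty,\lambda]$ after $y$ is added, and $A[M]$ has at least as many by interlacing. By continuity, $A[M]$ has only $k+1$ eigenvalues below $\lambda+\varepsilon$, where $\varepsilon>0$ does not depend on the new weights. So $\lambda$ is still safe, and $A[M]$ has no eigenvalue in $(\lambda,\lambda+\varepsilon)$. For the same reasons, vertices added at higher levels do not affect safety.

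The level $\mu$ of a cascade at $w$ lies in this interval. Thus it is an eigenvalue of $A[M-w]$ but not of $A[M]$. By interlacing, it is simple in $A[M-w]$ and safe at $w$, so the induction hypothesis applies. After the cascade, the multiplicity of $\mu$ in $A[M]$ is at least $|H|-1$ by interlacing, and it is no larger by continuity.
\end{proof}

These multiplicities persist when vertices are added at other values. A credit of order one is a simple eigenvalue, and the next lemma shows how to get rid of it.

\begin{lemma}\label{lemPassive}
Let $y_1,\ldots,y_k\notin S$ lie in distinct legs, where $k=1$ or $k\geq3$.
\begin{enumerate}
 \item These vertices can be added at an arbitrarily large value in such a way that the equations force at most one of the $k$ new eigenvalues to be simple.
 \item Let $\mu$ be an unused credit of order $m$ at $w$ as in Lemma~\ref{lemCredit}, and suppose that no $y_i$ lies in $T_w$. Then the vertices can be added at $\mu$ in such a way that the equations force all $m+k$ eigenvalues near $\mu$ to be multiple.
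\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), let $\mu$ exceed all eigenvalues and put $m=0$. In both cases take $a_{y_i}=\mu$. Let $X_i$ be the leg of $y_i$, and put $m_i=m$ if it contains $w$ and $m_i=0$ otherwise. Near $\mu$, the matrix $A[X_i]$ has $m_i$ eigenvalues equal to $\mu$ and one more, namely $z_i=\theta_{X_i,\{\mu\}}-m_i\mu$. We impose $z_1=\cdots=z_k$. Then $z_1$ has multiplicity at least $k-1$ in $A$, which proves (i).

In case (ii) we also impose
\begin{align}\label{eqTrace}
 \theta_{V,\{\mu\}}=(m+1)\mu+(k-1)z_1.
\end{align}
At zero weights the new differentials with respect to the $a_{y_i}$ are $da_{y_i}-da_{y_1}$ and $\sum_i da_{y_i}-(k-1)da_{y_1}$, so Lemma~\ref{lemIFT} applies. The $m+k$ eigenvalues of $A$ near $\mu$ include $m$ copies of $\mu$ and $k-1$ copies of $z_1$. If $z_1=\mu$, this follows by interlacing with $A[V-c]$. The last eigenvalue equals $\mu$ by~\eqref{eqTrace}.
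\end{proof}

\section{The minimum number of simple eigenvalues}\label{s5}

We can now state our main result.

\begin{theorem}\label{thmMain}
Every tree $T$ with at least two vertices satisfies
\begin{align*}
 U(T)=\max\{2,\Phi(T)\}.
\end{align*}
\end{theorem}

The lower bound is Proposition~\ref{propLower} together with $U(T)\geq2$, and paths are trivial. By Lemma~\ref{lemReduce} and Proposition~\ref{propScheme}, the upper bound follows from the next proposition and from Proposition~\ref{propOne} below.

\begin{proposition}\label{propBuild}
If $T$ has a scheme of value $K\geq2$, then $U(T)\leq K$.
\end{proposition}

\begin{proof}
We start with $S=\{c\}$ and $A=0$, and perform two kinds of steps until $h=0$.

{\em Moves.} A vertex $w\neq c$ is {\em active} if it has a proper group and each of its ancestors other than $c$ has a singleton leading towards $w$. The active vertices of a leg lie on its spine, and the highest one is its top.

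A {\em move} at an active vertex $w\in S$ crosses out a proper group of $w$, containing the main child if possible. Its members are fed at level $e(V\setminus T_w)$, with source $V\setminus T_w$. The main child is fed remotely if it is dormant, and all other feeding is direct. Then one singleton is crossed out at each ancestor other than $c$.

Such a move has to be {\em closed} by crossing out a group of $c$ which contains its leg $x$. If this group is proper, we make a {\em move at $c$}: the other members are fed at level $e(T_x)$ with source $T_x$. They are fed directly, except that dormant legs are fed remotely if no leg is open.

Suppose that $w$ still has a singleton, so that there has been no cascade at $w$. If its main child is branched, then by (ii) the first move at $w$ leaves this child's subtree open or finished. Induction on the subtree now gives two facts. A subtree which is not dormant never becomes dormant. After a move at $w$, the next active vertex below $w$ belongs to $S$.

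{\em Passive steps.} Whenever no leg is open, in particular at the start, we cross out a group of $c$, a proper one if possible. In each of its members we select a vertex, remotely if the leg is dormant and directly otherwise. We add these vertices by Lemma~\ref{lemPassive}. The first $K-1$ passive steps are {\em free} and use part (i). Each later one uses up a credit. The routes involve only singletons, so they avoid all vertices at which a cascade has occurred, as part (ii) requires. After the first step, the main legs are never dormant.

{\em The choice of side legs.} A side leg is {\em critical} if $d(x)=\rho$. It is {\em rich} if its top $y$ satisfied $s(T_y)\geq d(y)$ at the start. Put $\xi=\sum_{x\text{ side}}d(x)-\rho$. The side legs in a proper group of $c$ are chosen as follows.
\begin{itemize}
 \item If some side leg is critical, take all side legs with $d(x)>0$.
 \item Otherwise take the source, if it is a side leg. If there is no such source or if $\xi>0$, add a dormant side leg provided there is one, preferring a rich one. If nothing has been chosen, take any side leg with $d(x)>0$.
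\end{itemize}
This preserves~\eqref{eqScheme}, and a critical leg remains critical. Each move in a leg uses one of the $d(y)-1$ groups of its original top $y$. Hence a rich leg produces a credit before it is finished.

{\em The order of the moves.} If both main legs are finished and a side leg is open, we move at its top and then at $c$. As long as a main leg is open, we proceed in {\em rounds}.

During a round, a {\em candidate} is the highest active vertex of a main leg at which we have not yet moved in this round, provided that $c$ has a singleton for this leg. We always move at a candidate, preferring one which is joined to $c$ by a path in $S$. If there is no candidate at the start of the round, we move at the top of an open main leg. The move is closed by a singleton if $\rho=0$, or if there is a singleton whose removal still leaves a candidate. Otherwise it is closed by a move at $c$, which ends the round.

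At the start of each round, all active vertices of the main legs satisfy
\begin{align}\label{eqRound}
 D_w\leq\rho+1.
\end{align}
This holds after the first passive step because $D_w\leq r$. It is preserved by a round for those vertices at which we move. If an active vertex $w$ is left out, then at most one singleton remains for its leg $x$, so that $D_w\leq d(x)\leq\rho+1$ at the end. A round which starts with $\rho=0$ leaves out no active vertex, and so it finishes all legs by~\eqref{eqRound}. Thus every other round or side move ends with a move at $c$.

{\em The levels decrease.} We claim that after a move at $v$ with level $\lambda_0$,
\begin{align}\label{eqLevel}
 e(V-v)\geq\lambda_0\quad\text{and all marked values are at least }\lambda_0.
\end{align}
At the start this holds with $v=c$ and $\lambda_0=1$, and passive steps preserve it. Let the next move be at $v'$ with source $X$. We need $v\in X$ and $\lambda=e(X)<\lambda_0$, which is clear for the first move. Later, it suffices that $X$ contains $v$ and a branch which was fed directly at $v$, by the Perron--Frobenius theorem.

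If $v\neq c$, then a child other than the main one was fed directly, and $v'$ lies below the main child or outside $T_v$. If $v=c$, then either two legs were fed directly or a finished main leg was. So the condition always holds. By~\eqref{eqLevel} and interlacing, $A$ has only one eigenvalue below $\lambda_0$. Hence $\lambda$ is simple in $A[X]$. It is unmarked, and all other branches at $v'$ have $e\geq\lambda_0$. Therefore the move is possible, and~\eqref{eqLevel} holds again after it.

{\em The levels are safe.} Both $A$ and $A[V-v']$ have exactly one eigenvalue in $(-\infty,\lambda]$. This settles $M=V$, as well as the case $v'=c$. So let $v'=w\neq c$ and $M=V-c$.

First suppose that $w$ is not joined to $c$ in $S$, and let $C$ be the component of $X\cap S$ on which $\lambda$ is attained. If $c\notin C$, then both counts equal one, and $C$ is the only component in question. If $c\in C$, then $C$ is a component of $S$, so $e(V-c)>\lambda$ and both counts vanish.

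Now suppose that $w$ is joined to $c$. We show by induction that $e(V-c)>\lambda$. This is~\eqref{eqLevel} if $v=c$. Otherwise $v$ belongs to the same round. It was also joined to $c$ when we moved there, since after choosing a candidate which is not joined to $c$, the round has no joined candidates any more.

If $v$ lies in the other main leg $x$, then $e(T_x)<\lambda_0$ is attained on the component of $v$, which is adjacent to $c$. Thus $\lambda<e(T_x)$, while the remaining legs have $e\geq\lambda_0$. If $v$ lies above $w$, let $X_0=V\setminus T_v$. Before the move at $v$ we had $e(V-c)>\lambda_0=e(X_0)$. So $e(X_0)$ was attained on the component of $c$, and $e(X_0\cup\{v\})<\lambda_0$. As the new weights were small, we have $e(X_0\cup\{v\})<e(V-c)$ after that move. Since $X\supseteq X_0\cup\{v\}$, the claim follows.

{\em Credits are available.} Let $\beta$ be the number of unused credits plus the number of free steps left. Then
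\begin{align}\label{eqBalance}
 \beta=h-s,
\end{align}
because this holds at the start, a closed move reduces both $h$ and $s$ by one, a cascade reduces $s$, and a passive step reduces $h$. Suppose that a passive step is due while $\beta=0$. Then $s=h>0$, so some side leg is dormant and $\rho>0$. Moreover, no credit has been created since the last passive step.

That step opened a leg, so moves were made after it, the last one at $c$. No leg was open when this last move began, as only a cascade could have finished it. Its group contained no dormant leg, which would have been opened. By our rule, there was no critical leg, $\xi=0$, and the source was a side leg $x$.

The leg $x$ was opened in or after the last passive step and finished without a credit, so it is not rich. As there has never been a critical leg, no rich leg was dormant when $x$ was chosen. Hence every dormant leg $z$ satisfies $s(T_z)<d(z)$. Since $\xi=0$, we get $s<\rho\leq h$, a contradiction.

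{\em Conclusion.} The process ends with $S=V$, and all credits have been used by~\eqref{eqBalance}. A move feeds $m\geq2$ branches, and its level has multiplicity at least $m$. A credit and the passive step which uses it account for as many multiple eigenvalues as the vertices they add. A free step does so with at most one exception. All these sets of eigenvalues are disjoint. Taking $c$ into account, at most $1+(K-1)$ eigenvalues are simple.
\end{proof}

Let us record some consequences of Theorem~\ref{thmMain}.

\begin{corollary}
Adding a leaf changes $U(T)$ by at most one. If all degrees of $T$ are at most three, then $U(T)=\max\{2,2\delta-n\}$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lemReduce}. If no vertex of $B$ has more than two children, then $\psi(B)$ is twice the number of vertices on a longest path from the root, by induction. This gives $\Psi(T)=2\delta$.
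\end{proof}

The trees which admit a matrix with only two simple eigenvalues are precisely those with $\Psi(T)\leq n+2$. Moreover, two passes through the tree evaluate~\eqref{eqPsi} for all branches, so $U(T)$ can be computed with $O(n)$ arithmetic operations.

\section{Schemes of value one}\label{s6}

When $\Phi(T)=1$, we still need one free step to begin, and the preceding construction would leave a credit unused. We avoid this by making two moves at the same level.

\begin{lemma}\label{lemDouble}
Let~\eqref{eqLevel} hold with $v=p$, and let $v_1,v_2\in S$ lie in different branches $B_1$, $B_2$ at $p$. Suppose that the component $Y$ of $T-v_1-v_2$ containing $p$ has $\lambda=e(Y)<\lambda_0$. At each $v_i$, let $m_i\geq2$ children outside $Y$ be due to be fed, at least one of them directly and all without cascades. Suppose that the subtrees to be fed at $v_2$ do not meet $S$.

Then all of them can be fed at level $\lambda$ with source $Y$, in such a way that $e(B_1)=e(B_2)<\lambda$ is an equation of the new state. This common value is simple in both branches. It is safe at $p$, with sources $B_1$ and $B_2$, if $p=c$ or $v_1=c$.
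\end{lemma}

\begin{proof}
We add all vertices at once by Lemma~\ref{lemIFT}, with weight $b_i$ on the new edges in $B_i$. The matrix $A[B_i]$ has $m_i$ eigenvalues near $\lambda$, of which $m_i-1$ equal $\lambda$. The remaining one, $z_i=\theta_{B_i,\{\lambda\}}-(m_i-1)\lambda$, is analytic in $(b_1,b_2)$. It equals $\lambda$ if $b_i=0$, and $z_i=e(B_i)<\lambda$ if $b_i>0$.

The new vertices in $B_2$ have diagonal entry $\lambda$. Some number $j\geq1$ of them are leaves at $v_2$, and the others are isolated. Hence $z_2-\lambda=jb_2\gamma(z_2)$, where $\gamma(z)$ is the $(v_2,v_2)$ entry of the resolvent $(z-A[B_2])^{-1}$ on the old vertices. As $\gamma(\lambda)<0$, the derivative of $z_1-z_2$ with respect to $b_2$ is positive at the origin. So for small $b_1>0$ there is a small $b_2>0$ with $z_1=z_2$, and the differential of this equation is independent of the others.

Since $e(V-v_1-v_2)=\lambda$, the matrix $A$ has at most two eigenvalues below $\lambda$, and $A[V-p]$ has the eigenvalue $z_1$ twice. This gives safety for $M=V$, and it settles the case $p=c$. If $v_1=c$, then $A[V-c]$ has at most one eigenvalue below $\lambda$, and $A[V-c-p]$ has the eigenvalue $z_2$ in $B_2$.
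\end{proof}

We call this a {\em double move}. It is followed by a {\em merging move} at $p$, which feeds $m\geq1$ further branches at level $z_1$ and restores~\eqref{eqLevel}. The two levels have multiplicities at least $m_1+m_2-1\geq3$ and $m+1\geq2$. Together they account for all added vertices.

\begin{proposition}\label{propOne}
If $\Phi(T)=1$, then $U(T)=2$.
\end{proposition}

\begin{proof}
Take the scheme from Proposition~\ref{propScheme}, so that $s=h$. For a leg $x$, let $p$ be the first vertex on its spine with $D_p\geq2$. We call the leg {\em deep} if $p$ exists and has a branched child. A leg which is not deep satisfies $s(T_x)<d(x)$. Indeed, this inequality holds at any vertex without branched children. It passes from a main child to a parent with $D\leq1$, whose other children are leaves.

We first show that one of the following situations may be assumed.
\begin{itemize}
 \item[(A)] At least two legs are branched, $r\geq2$, and $D_w<r$ on the spines of the main legs. If neither main leg is branched, then a side leg is critical.
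 \item[(B)] Some leg $x$ is deep. Either it is the only branched leg, or it is a main leg and $D_w=r$ for a vertex $w$ on its spine.
\end{itemize}
If only one leg is branched, then it is deep since $s=h\geq d(x)$. So let two legs be branched. If $r=1$, then the side legs are leaves and the main legs are not deep, which gives $s<h$. Thus $r\geq2$. If neither main leg is branched and no side leg is critical, then replacing $r$ by $r-1$ gives a scheme of value two, and Proposition~\ref{propBuild} applies.

It remains to consider a main leg which is not deep and has a spine vertex $w$ with $D_w=r$. Then $w=p$. In the notation of the proof of Proposition~\ref{propScheme}, this is a vertex $w_i$ with $t_i=r$, and hence with $\tau_i=r$. So we may take $w$ as the root instead of $c$. The vertices between them still have $D\leq1$. Therefore $c$ lies on the spine of a main leg of the new scheme. It has $D_c=r$, and it has a branched child, namely another branched leg of the old scheme. This is situation (B).

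In both situations we allow one free step and begin the construction differently. The opening below crosses out one more proper group in the legs than it does groups of $c$ by moves, apart from cascades. So~\eqref{eqBalance} holds after it.

{\em Situation} (A). The first passive step opens at least two legs. We choose two of them, including one whose top is a child of $c$ if there is such a leg. We make a double move at their tops with $p=c$, feeding as in ordinary moves. There are no cascades, since these tops have no descendants in $S$. It is closed by a merging move at $c$.

In the rule for the side legs of this group, a side leg opened by the first step is treated as the source. Hence both chosen legs belong to the group. Feeding is as in an ordinary move at $c$. Afterwards $\rho=r-2$, and so~\eqref{eqRound} holds.

We have to check that the level of the next move is smaller. If remote feeding occurred, then a side leg opened by the first step is finished. It is then one of the two sources, so a finished main leg was fed directly. If two legs were fed directly, there is no difficulty either. So suppose that only one leg $x$ was fed and that the next move is at its top $w$. Then $x$ was opened by the first step.

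If the top of a source is a child of $c$, then the least eigenvalue of this source is attained on a component adjacent to $c$, which is all we need. Otherwise $w\neq x$ by our choice, and the vertex added by the merging move is $x$ itself. If $xw$ is an edge, we choose its weight much smaller than that of $cx$. Then $e(V\setminus T_w)\leq e(\{c,x\})$ lies below the level of the merging move, because this is so when $xw$ is absent or has weight zero.

{\em Situation} (B). We open $x$ by a passive step, and then move once at each active vertex above $p$, from the top down. For the passive step and for closing these moves we use singletons of $c$ as long as there are any. If other legs are branched, then the singletons suffice, because $d(x)$ is at least $r+1$ plus the number of these vertices.

Let $x'$ be the main child of $p$ if it is branched, and another branched child otherwise. By (i) and (ii), it lies in two proper groups of $p$. We use the first one for a move at $p$, in which $x'$ is fed remotely and the other members directly. This adds the top $v_2$ of $T_{x'}$. No cascade has occurred so far.

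We close this move by a proper group of $c$. Such a group remains: either none has been used, or all remaining groups containing $x$ are proper. Its other members are fed as part of a double move at $v_1=c$ and $v_2$. At $c$, a dormant main leg is fed remotely and all other members directly. At $v_2$ we feed as in an ordinary move. The set $Y$ contains $p$ and a branch fed directly at $p$, so $e(Y)<\lambda_0$. The legs fed at $c$ are not branched or do not meet $S$, so there are no cascades and Lemma~\ref{lemDouble} applies.

Next we cross out the singletons leading from $x'$ to $v_2$. We use the second group for the merging move at $p$, feeding its other members directly, and cross out one singleton at each ancestor of $p$ other than $c$. If $x$ is a side leg, we close this move at $c$.

If $x$ is a main leg, we regard all these moves in $T_x$ as the beginning of a round and complete it by the usual rule. Either $\rho=r-1$, or $x$ is the only branched leg and has no singletons left. In both cases~\eqref{eqRound} holds at the end of the round. The remaining moves of this round in the legs take place at vertices without descendants in $S$. They cause no cascades, so their levels need not be safe. They are possible because their sources contain the previous vertex and a branch fed directly there.

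From here on, the proof of Proposition~\ref{propBuild} applies in both situations. In the argument that credits are available, the last move at $c$ may be the merging move of (A), with the side leg opened by the first step in the role of the source. In the final count, only $c$ and the free step can contribute simple eigenvalues.
\end{proof}

This completes the proof of Theorem~\ref{thmMain}.

\end{document}
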